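\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\op}{\operatorname}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cmin}[1]{c_{#1}^{\rm min}}
\newcommand{\cmax}[1]{c_{#1}^{\rm max}}
\newcommand{\cch}[1]{c_{#1}^{\rm CH}}
\renewcommand{\epsilon}{\varepsilon}

\title{Higher normalized capacities of toric domains\\ in every dimension}
\author{Claude}
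\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symplectic capacity is $k$-normalized if it agrees with the $k$-th Ekeland--Hofer capacity on ellipsoids. Gutt and Ramos showed that $2$-normalized capacities coincide on convex toric domains in $\R^4$. We prove this in every dimension. We also show that it fails for a convex body in $\R^{2n}$ for every $n\ge2$, which answers a question of Abbondandolo, Benedetti and Edtmair. We then determine exactly the convex toric domains on which $3$-normalized capacities coincide and, for every $k$, the polydisks on which $k$-normalized capacities coincide. On a convex toric domain other than an ellipsoid, they coincide for only finitely many $k$.
\end{abstract}

\section{Introduction}

Gromov's non-squeezing theorem \cite{gromov} led Ekeland and Hofer \cite{EH} to an axiomatic notion of symplectic size. Write $X\hookrightarrow X'$ if there is a symplectic embedding of $X$ into $X'$. A \textbf{symplectic capacity} is a function $c$ from subsets of $\R^{2n}=\C^n$ to $[0,\infty]$ with two properties:
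\begin{description}
\item{(Monotonicity)} $c(X)\le c(X')$ whenever $X\hookrightarrow X'$.
\item{(Conformality)} $c(rX)=r^2c(X)$ for all $r>0$.
\end{description}
We assume throughout that $n\ge2$. For $b\in(0,\infty)^n$, the ellipsoid and the polydisk are
\[
E(b)=\Big\{z\in\C^n\;\Big|\;\sum_i\frac{\pi|z_i|^2}{b_i}\le1\Big\},\qquad
P(b)=\{z\in\C^n\mid \pi|z_i|^2\le b_i\text{ for all }i\},
\]
and $B^{2n}(r)=E(r,\dots,r)$. List the positive integer multiples of $b_1,\dots,b_n$ in nondecreasing order, with repetitions, and call the $k$-th term $N_k(b)$. This is the value on $E(b)$ of both the $k$-th Ekeland--Hofer capacity \cite{EH2} and the Gutt--Hutchings capacity $\cch k$ \cite{GuH}.

\begin{defn}
A capacity $c$ is \textbf{$k$-normalized} if $c(E(b))=N_k(b)$ for all $b$.
\end{defn}

The smallest and the largest $k$-normalized capacities are
\[
\cmin k(X)=\sup\{N_k(b)\mid E(b)\hookrightarrow X\},\qquad
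\cmax k(X)=\inf\{N_k(b)\mid X\hookrightarrow E(b)\}.
\]
Abbondandolo and Hutchings asked whether the values of a capacity on ellipsoids determine it on a large class of domains, see \cite{GR}. For $k$-normalized capacities this takes the following form.

\begin{question}\label{q}
For which domains $X$ and which $k$ is $\cmin k(X)=\cmax k(X)$?
\end{question}

Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. For a compact set $\Omega\subset[0,\infty)^n$ which is the closure of a nonempty open set, $X_\Omega=\mu^{-1}(\Omega)$ is called a toric domain. It is \emph{monotone} if $\Omega$ is down-closed, meaning that $x\in\Omega$ and $0\le y_i\le x_i$ for all $i$ imply $y\in\Omega$. A monotone toric domain is a \emph{convex toric domain} if $\Omega$ is convex, and a \emph{concave toric domain} if $[0,\infty)^n\setminus\Omega$ is convex. A concave toric domain may well be a convex subset of $\R^{2n}$.

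For $k=1$, equality holds in Question \ref{q} on all monotone toric domains \cite{GHR,CGH}, but not on all convex bodies \cite{HO}. For $k=n$, Abbondandolo, Benedetti and Edtmair \cite{ABE} proved equality in a $C^2$-neighborhood of the ball. The results closest to ours are due to Gutt and Ramos.

\begin{theorem}[\cite{GR}]\label{thm:GR}
The equality $\cmin2=\cmax2$ holds on convex toric domains in $\R^4$ and on polydisks of any dimension. It fails on some concave toric domain in $\R^4$. If $k\ge\max(n,3)$, then $\cmin k<\cmax k$ on the cube $P(1,\dots,1)\subset\C^n$.
\end{theorem}

The question of whether $2$-normalized capacities coincide on all bounded convex domains in $\R^4$ is raised in the introduction of \cite{ABE}. Our main theorem removes the restriction on the dimension in Theorem \ref{thm:GR} and answers this question in the negative.

\begin{theorem}\label{thm:two}
Let $n\ge2$. Every convex toric domain $X\subset\R^{2n}$ satisfies $\cmin2(X)=\cmax2(X)$. On the other hand, there is a concave toric domain $V\subset\R^{2n}$ which is a convex body and satisfies $\cmin2(V)<\cmax2(V)$.
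\end{theorem}

The first statement comes from an embedding theorem. For a compact set $\Omega$ let $h_\Omega(v)=\max_{x\in\Omega}\langle v,x\rangle$. Given a convex toric domain $X_\Omega$, put
\[
a_i=h_\Omega(e_i),\qquad w_j=\min_{|I|=j}h_\Omega\Big(\sum_{i\in I}e_i\Big),
\]
where $e_1,\dots,e_n$ is the standard basis and $I\subset\{1,\dots,n\}$. We always number the coordinates so that $a_1\le\dots\le a_n$. Then $a_1=w_1\le\dots\le w_n$, and $w_j$ is the least $r$ such that $X_\Omega$ lies in a coordinate cylinder $B^{2j}(r)\times\C^{n-j}$. We write $E(b)\preceq X$ if $E(\lambda b)\hookrightarrow X$ for all $\lambda\in(0,1)$. This implies $N_k(b)\le\cmin k(X)$.

\begin{theorem}\label{thm:emb}
Every convex toric domain $X$ satisfies $E(w_1,\dots,w_n)\preceq X$. Moreover, for every $k\ge1$,
\[
\cmin k(X)\ge\min\big(\cmax k(X),\,2a_1\big).
\]
\end{theorem}

For example, if $B^{2n}(1)\subset X\subset B^{2n}(2)$, then $k$-normalized capacities coincide on $X$ for each $k\le n$. For $k=3$ we can answer Question \ref{q} on all convex toric domains. The number $\cmax3(X)$ below is given explicitly by \eqref{eq:max}.

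\begin{theorem}\label{thm:three}
For a convex toric domain $X\subset\R^{2n}$, let
$\Lambda=\max\big(2a_1,\min(a_1+a_2,\tfrac32w_2)\big)$. Then
\[
\cmin3(X)=\min\big(\cmax3(X),\Lambda\big).
\]
In particular, $3$-normalized capacities coincide on $X$ if and only if $\cmax3(X)\le\Lambda$.
\end{theorem}

The last theorem concerns arbitrary $k$.

\begin{theorem}\label{thm:high}
\begin{enumerate}
\item[(a)] Let $a_1\le\dots\le a_n$. Then $k$-normalized capacities coincide on $P(a_1,\dots,a_n)$ if and only if $k\le2\lfloor a_2/a_1\rfloor$.
\item[(b)] If a convex toric domain $X$ is not an ellipsoid, then
$\limsup_{k\to\infty}\cmin k(X)/\cmax k(X)<1$.
\end{enumerate}
\end{theorem}

By (a), the condition $k\ge n$ in Theorem \ref{thm:GR} can be dropped. Adding the known results for $k=1$ to Theorems \ref{thm:two} and \ref{thm:high}(a) settles all pairs $(n,k)$ for three classes of domains.

\begin{cor}
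Let $n\ge2$. The $k$-normalized capacities coincide on all convex toric domains in $\R^{2n}$ exactly when $k\le2$, and on all monotone toric domains exactly when $k=1$. There is no $k$ for which they coincide on all convex bodies.
\end{cor}

The proofs rest on two known principles. The first is that Seshadri constants produce symplectic embeddings. It goes back to McDuff and Polterovich \cite{MP}, and versions for ellipsoids appear in \cite{WN,EV,LW,Ev}. The second is that rational curves with a tangency constraint obstruct embeddings in all dimensions \cite{HK,MS,MS2}. We prove the versions we need in Propositions \ref{prop:crit} and \ref{prop:obs}. The new point is that the first principle, applied at the origin in coordinates which break the torus symmetry, gives sharp results for convex toric domains.

For $n=2$, the embedding in Theorem \ref{thm:emb} is due to Gutt and Usher \cite[Proposition 3.5]{GU}, and Theorem \ref{thm:high}(a) can be deduced from known four-dimensional results, see \cite{CFS}. For the cube, Theorem \ref{thm:emb} gives the volume-filling ellipsoid $E(1,2,\dots,n)$, where \cite{GR} has $E(1,2,\dots,2)$. The corresponding simplex was found by Fulger and Lozovanu \cite{FL1} as an infinitesimal Newton--Okounkov body of a product of curves. Their work on infinitesimal successive minima \cite{FL2} is an algebraic relative of Theorem \ref{thm:emb}.

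Section \ref{sec:two} contains the proofs of Theorem \ref{thm:emb} and of the first half of Theorem \ref{thm:two}. The obstruction is established in Section \ref{sec:obs}, and it is used in Section \ref{sec:example} to prove the second half. Theorems \ref{thm:three} and \ref{thm:high} are proved in Sections \ref{sec:three} and \ref{sec:high}.

\section{2-normalized capacities for convex toric domains}\label{sec:two}

The largest capacity is easy to compute. For a convex toric domain,
\begin{equation}\label{eq:max}
\cmax k(X_\Omega)=\cch k(X_\Omega)=\min\Big\{h_\Omega(v)\;\Big|\;v\in\Z_{\ge0}^n,\ \sum_iv_i=k\Big\}.
\end{equation}
The second equality is \cite[Theorem 1.6]{GuH}, and $\cmax k\ge\cch k$ by monotonicity. Conversely, given $v$, let $v'=v+(\epsilon,\dots,\epsilon)$ and $b_i=h_\Omega(v')/v_i'$. Then $X_\Omega\subset E(b)$ and $N_k(b)\le h_\Omega(v')$. Letting $\epsilon\to0$ proves \eqref{eq:max}.

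To bound $\cmin k$ from below we use K\"ahler forms. Let $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Thus $dd^c(\pi|z|^2)$ is the standard symplectic form, and $dd^c\log|z|^2$ is the unit mass at $0\in\C$.

\begin{lem}\label{lem:model}
Let $X_\Omega$ be a convex toric domain such that $\Omega$ is a lattice polytope, and let $\phi_\Omega(z)=\log\sum_{m\in\Omega\cap\Z^n}|z^m|^2$. Then $dd^c\phi_\Omega$ is a K\"ahler form, and $(\C^n,dd^c\phi_\Omega)$ is symplectomorphic to $\op{int}X_\Omega$.
\end{lem}

\begin{proof}
The polytope contains $0,e_1,\dots,e_n$. So $dd^c\phi_\Omega$ is the pullback of a Fubini--Study form by a holomorphic immersion. Write $\phi_\Omega=G(|z_1|^2,\dots,|z_n|^2)$. The partial derivatives $G_i$ are positive, so $\Phi(z)=(\sqrt{G_i/\pi}\,z_i)_i$ is a smooth map. On $(\C^*)^n$ the functions $x_i=\mu_i\circ\Phi$ satisfy
\[
x_i=\frac{\partial\phi_\Omega}{\partial\log|z_i|^2},\qquad dd^c\phi_\Omega=\frac1{2\pi}\sum_idx_i\wedge d\arg z_i.
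\]
Hence $\Phi$ is symplectic there, and by continuity everywhere. On each coordinate torus $(\C^*)^I$, the map $(\log|z_i|^2)_{i\in I}\mapsto(x_i)_{i\in I}$ is a bijection onto the relative interior of $\Omega\cap\R^I$, see \cite[Section 4.2]{Fu}. So $\Phi$ is injective, with image $\bigcup_{\lambda<1}X_{\lambda\Omega}=\op{int}X_\Omega$.
\end{proof}

When $X_\Omega=E(b)$ with $b\in\Z_{>0}^n$, we denote this potential by $\psi$ and its variable by $\zeta$. There is a constant $C_0$ such that
\begin{equation}\label{eq:rho}
\max(\rho,0)\le\psi\le\max(\rho,0)+C_0,\qquad\text{where }\rho(\zeta)=\max_ib_i\log|\zeta_i|^2.
\end{equation}

In this section and in Sections \ref{sec:three} and \ref{sec:high}, a \emph{curve} is an irreducible algebraic curve $\Gamma\subset\C^n$ through the origin. Let $\Sigma$ be the compact Riemann surface obtained by normalizing and completing $\Gamma$, and let $\Sigma_0\subset\Sigma$ be the finite set lying over the origin. Polynomials restrict to meromorphic functions on $\Sigma$. We write $\ord_q$ for the order of vanishing at $q$, which is $\infty$ for the zero function. Let $\delta(q)\in\Z_{\ge0}^n$ be the vector of pole orders of $z_1,\dots,z_n$ at $q$, with entry $0$ where there is no pole. For a compact set $\Pi\subset[0,\infty)^n$ define
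\[
\deg_\Pi\Gamma=\sum_{q\in\Sigma}h_\Pi(\delta(q)).
\]
This is monotone in $\Pi$, and linear under Minkowski combinations with nonnegative coefficients. Suppose that a polynomial $g$ has all its exponents in $\Pi$ and does not vanish identically on $\Gamma$. Its pole order at $q$ is at most $h_\Pi(\delta(q))$, and it has as many zeros as poles. Therefore
\begin{equation}\label{eq:bezout}
\sum_{q\in\Sigma_0}\ord_qg\le\deg_\Pi\Gamma.
\end{equation}

The next statement is the form of the Seshadri principle that we use. Gluing by a regularized maximum is the technique of \cite{WN,EV,LW}.

\begin{prop}\label{prop:crit}
Let $X_\Omega$ be a convex toric domain and $b\in(0,\infty)^n$. Let $f_1,\dots,f_n$ be polynomials which vanish at the origin and form local coordinates there. If every curve $\Gamma$ satisfies
\begin{equation}\label{eq:crit}
\nu(\Gamma):=\sum_{q\in\Sigma_0}\nu_q\le\deg_\Omega\Gamma,\qquad\text{where }\nu_q=\min_ib_i\ord_qf_i,
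\end{equation}
then $E(b)\preceq X_\Omega$.
\end{prop}

\begin{proof}
The hypothesis survives enlarging $\Omega$, decreasing $b$, and scaling both by the same factor. For each $\lambda<1$ there is a down-closed rational polytope between $\Omega$ and $\lambda^{-1}\Omega$. So we may assume that $\Omega$ is a lattice polytope and that $b$ is integral. Fix $\lambda\in(0,1)$, and write $\phi=\phi_\Omega$ and $f=(f_1,\dots,f_n)$.

\emph{Step 1: a potential with a pole.} Let $Y$ be the normal projective toric variety of $\Omega$, with its ample line bundle $L$ \cite[Section 3.4]{Fu}. The vertex $0$ gives a chart $\C^n\subset Y$. In this chart the sections of $L^N$ are the polynomials with exponents in $N\Omega$. The monomials $z^m$ with $m\in\Omega\cap\Z^n$ generate $L$. So, for a curve $\Gamma$, the pullback to $\Sigma$ of the section $1$ vanishes at $q$ to order $\max_m(-\ord_qz^m)$. This equals $h_\Omega(\delta(q))$ because $\Omega$ is down-closed. Hence $L\cdot\overline\Gamma=\deg_\Omega\Gamma$.

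Let $\sigma:\widetilde Y\to Y$ be the blow-up of the ideal sheaf which is $(f_1^{b_1},\dots,f_n^{b_n})$ at the origin and trivial elsewhere. Let $Z$ be the effective Cartier divisor defined by the pullback of this ideal. We claim that $\sigma^*L-Z$ is nef. It is positive on curves contracted by $\sigma$, since $-Z$ is $\sigma$-ample. It is positive on curves disjoint from $Z$, since $L$ is ample. Any other irreducible curve in $\widetilde Y$ is the strict transform of some $\overline\Gamma$, and there the degree is $\deg_\Omega\Gamma-\nu(\Gamma)\ge0$.

The class $t\sigma^*L-Z$ is ample for large $t$. The sum of a nef and an ample class is ample \cite[Corollary 1.4.10]{La}, so it is ample for all rational $t>1$. We can thus choose positive integers $N,N'$ with $N/N'>\lambda$ such that $N'\sigma^*L-NZ$ is generated by sections $s_1,\dots,s_r$. Since $Y$ is normal, we may view these as sections of $L^{N'}$, that is, as polynomials with exponents in $N'\Omega$. They have no common zero in $\C^n\setminus\{0\}$. The quotient $\sum_j|s_j|^2/(\sum_i|f_i|^{2b_i})^N$ is locally bounded along the compact set $\sigma^{-1}(0)$, so it is bounded near the origin.

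Let $U$ be a small ball around $0$ such that $f$ is a chart on a neighborhood of $\overline U$. Then $u=\frac1{N'}\log\sum_j|s_j|^2$ satisfies, for some constant $C$,
\[
u\le\phi+C\ \text{ on }\C^n,\qquad u\le\tfrac N{N'}\,\rho\circ f+C\ \text{ on }\overline U.
\]
Choose $\theta<1$ with $\lambda':=\theta N/N'>\lambda$, and set $v=\theta u+\frac{1-\theta}2\phi$. This function is smooth and strictly plurisubharmonic on $\C^n\setminus\{0\}$. Since $\phi\to\infty$ at infinity,
\begin{equation}\label{eq:v}
v-\phi\to-\infty\ \text{ at infinity},\qquad v\le\lambda'\rho\circ f+C'\ \text{ on }\overline U.
\end{equation}

\emph{Step 2: replacing the pole by an ellipsoid.} For $t\ge0$ let $\tau_t(\zeta)=(e^{t/(2b_i)}\zeta_i)_i$ and $\psi_t=\psi\circ\tau_t\circ f-t$. We have $\rho\circ\tau_t=\rho+t$, so \eqref{eq:rho} gives
\[
-t\le\psi_t\le\max(\rho\circ f,0)+C_0.
\]
Choose $A$, independent of $t$, so large that on $\partial U$ the function $v$ exceeds both $\lambda\psi_t-A$ and $\phi-A$ by at least $2$. Let $\widetilde{\max}(x,y)=\frac12(x+y+\chi(x-y))$, where $\chi$ is smooth and convex with $\chi(s)=|s|$ for $|s|\ge1$. This operation preserves smoothness and strict plurisubharmonicity. Define
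\[
\Theta=\begin{cases}\widetilde{\max}(v,\lambda\psi_t-A)&\text{on }U\setminus\{0\},\\
\widetilde{\max}(v,\phi-A)&\text{on }\C^n\setminus U.\end{cases}
\]
Both expressions equal $v$ near $\partial U$.

Fix $R>0$ and let $K_t=\{z\in U\mid\rho(f(z))<R-t\}$. For large $t$, the map $\tau_t\circ f$ is a biholomorphism from $K_t$ onto $\{\rho<R\}$. As $\lambda'>\lambda$, for large $t$ we also have
\[
v\le\lambda'(R-t)+C'<-\lambda t-A-1\le\lambda\psi_t-A-1\quad\text{on }K_t.
\]
So $\Theta=\lambda\psi_t-A$ there, and $\Theta$ extends to a smooth strictly plurisubharmonic function on $\C^n$. By \eqref{eq:v}, $\Theta-\phi$ is constant outside a compact set. Moser's argument, applied to the segment of K\"ahler forms from $dd^c\phi$ to $dd^c\Theta$, gives a compactly supported diffeomorphism identifying the two forms. By Lemma \ref{lem:model},
\[
(\{\rho<R\},\lambda\,dd^c\psi)\hookrightarrow(\C^n,dd^c\Theta)\cong(\C^n,dd^c\phi)\cong\op{int}X_\Omega.
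\]
The same lemma shows that the left side contains a copy of $E(\lambda^2b)$ when $R$ is large. Since $\lambda<1$ was arbitrary, we are done.
\end{proof}

For a curve $\Gamma$, let $I=I(\Gamma)$ be the set of $i$ such that $z_i\not\equiv0$ on $\Gamma$. Put $\mult_q=\min_i\ord_qz_i$ and $\mult\Gamma=\sum_{q\in\Sigma_0}\mult_q$. For $i\in I$ the function $z_i$ has at least $\mult\Gamma$ zeros, and hence at least that many poles. Since $h_\Omega$ is sublinear and nondecreasing in each variable,
\begin{equation}\label{eq:mult}
\deg_\Omega\Gamma\ge h_\Omega\Big(\sum_q\delta(q)\Big)\ge w_{|I|}\mult\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
We apply Proposition \ref{prop:crit} with $b=w=(w_1,\dots,w_n)$ and $f_i=\sum_{l=1}^nl^{\,i}z_l$. Let $\Gamma$ be a curve and $j=|I(\Gamma)|$. By Vandermonde's determinant, $f_1,\dots,f_j$ restrict to linear coordinates on $\C^I\supset\Gamma$. Hence $\min_{i\le j}\ord_qf_i=\mult_q$, and so $\nu_q\le w_j\mult_q$. Now \eqref{eq:mult} gives \eqref{eq:crit}, and $E(w)\preceq X$.

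The only multiples of the $w_i$ which can be less than $2w_1$ are $w_1,\dots,w_n$ themselves. So $N_k(w)\ge2w_1$ for $k>n$, and $N_k(w)\ge\min(w_k,2w_1)$ for $k\le n$. In the latter case $w_k\ge\cmax k(X)$ by \eqref{eq:max}. Since $w_1=a_1$, the inequality follows.
\end{proof}

Taking $v=2e_1$ in \eqref{eq:max} shows that $\cmax2(X)\le2a_1$. So Theorem \ref{thm:emb} gives $\cmin2(X)=\cmax2(X)=\min(2a_1,w_2)$, which is the first statement of Theorem \ref{thm:two}.

\section{An obstruction to embedding ellipsoids}\label{sec:obs}

The inequalities below are of the kind found by Hind and Kerman \cite{HK} and developed in \cite{MS2}. We need them for ellipsoids whose long axes have a prescribed finite size, so we give a proof.

\begin{prop}\label{prop:obs}
Let $E=E(b_1,b_2,\dots,b_2)\subset\C^n$.
\begin{enumerate}
\item[(i)] If $E\hookrightarrow P(\alpha,\beta)\times\C^{n-2}$, then $\min((2d+1)b_1,b_2)\le d\alpha+\beta$ for every integer $d\ge1$.
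\item[(ii)] If $E\hookrightarrow B^4(\alpha)\times\C^{n-2}$, then $\min(5b_1,b_2)\le2\alpha$.
\end{enumerate}
\end{prop}

We use the following result of McDuff and Siegel \cite[Section 2.2]{MS}. Let $(M,\omega')$ be a closed monotone symplectic manifold, and let $A\in H_2(M;\Z)$ with $m=c_1(A)-1\ge1$. Fix a tame integrable complex structure near a point $p$, and a smooth local complex hypersurface $D=\{F=0\}$ through $p$, with $dF(p)\ne0$. For a generic tame extension $J$ of this complex structure, consider the simple $J$-holomorphic spheres $u$ in class $A$ with a marked point $q$ such that
\begin{equation}\label{eq:tang}
u(q)=p,\qquad\ord_q(F\circ u)\ge m.
\end{equation}
There are finitely many up to reparametrization, and their signed count $N_A$ does not depend on $p$, $D$ or $J$.

We also need to know how \eqref{eq:tang} passes to a Gromov limit, for almost complex structures which converge and are fixed near $p$. The limit has distinct nonconstant components $u_i$, with points $q_i\in u_i^{-1}(p)$, such that
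\begin{equation}\label{eq:ghost}
\sum_i\ord_{q_i}(F\circ u_i)\ge m,
\end{equation}
see \cite[Lemma 7.2]{CM}. This is clear if the marked point lies on a nonconstant component. Otherwise the $q_i$ are the nodes adjacent to the maximal constant subtree containing it. Then \eqref{eq:ghost} is the argument principle on the part of an approximating sphere bounded by small circles around the $q_i$.

\begin{proof}[Proof of Proposition \ref{prop:obs}]
After shrinking $E$ slightly and rescaling, we may assume that $b_1,b_2$ are integers. Fix $\epsilon>0$. In case (i) let $S=\CP^1\times\CP^1$, where the classes $A_1,A_2$ of the factors have areas $\alpha+\epsilon,\beta+\epsilon$, and let $A=dA_1+A_2$. In case (ii) let $S=\CP^2$ with lines of area $\alpha+\epsilon$, and let $A$ be the class of a conic. Then $m=c_1(A)-1$ is $2d+1$ or $5$, and $A\cdot A=m-1$.

Let $M=S\times\CP^{n-2}$, with its standard complex structure $J_0$ and a product $\omega$ of Fubini--Study forms. If the last factor is large, $E$ embeds in $M$ away from the hyperplanes at infinity of all the factors. It suffices to show that $\omega(A)\ge\min(mb_1,b_2)$.

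On a projective space, $dd^c\widetilde{\max}(\log|z|^2,R)$ extends to a nonnegative $(1,1)$-form in the hyperplane class. For large $R$ it is supported close to infinity. Adding nonnegative multiples of such forms to $\omega$, we get a monotone K\"ahler form $\omega'$ which equals $\omega$ near the image of $E$. The number $N_A$ refers to $\omega'$.

\emph{Step 1: $N_A=\pm1$.} Let $(x,y)$ be affine coordinates on $S$, let $p$ be the origin of the affine chart of $M$, and let $F=x-e^y+1$. Every $J_0$-holomorphic stable map in class $A$ through $p$ lies in the copy of $S$ through $p$.

Consider an irreducible curve in $S$ whose class $B$ is $A_1$ or $jA_1+A_2$ in case (i), or the class of a line in case (ii). Such a curve is smooth. Its equation is, respectively, affine in $y$, of the form $g_0(y)+xg_1(y)$ with $\deg g_0,\deg g_1\le j$, or affine in $(x,y)$. Substituting $x=e^y-1$ gives a nonzero solution of a homogeneous linear differential equation with constant coefficients, of order $2$, $2j+2$ or $3$. In each case this order is $c_1(B)$. So the curve has contact order at most $c_1(B)-1$ with $D$ at $p$.

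A reducible or nonreduced effective divisor in class $A$ is a sum of at least two such curves, counted with multiplicity. Its total contact order is therefore at most $c_1(A)-2<m$. It follows that a $J_0$-holomorphic stable map in class $A$, with one marked point, can satisfy \eqref{eq:ghost} only if it is a single simple sphere.

The equations of divisors in class $A$ form a vector space of dimension $m+1$. So some divisor $C$ in this class has contact order at least $m$ with $D$ at $p$. By the above, $C$ is reduced and irreducible, and hence a smooth rational curve. It is unique, because two such curves would intersect at $p$ with multiplicity at least $m>A\cdot A$.

Let $u$ parametrize $C$. We check that it is a regular solution of \eqref{eq:tang}. The bundle $u^*TM$ is globally generated, so $H^1(u^*TM)=0$ and $\dim_\C H^0(u^*TM)=n+m+1$. The linearization of \eqref{eq:tang} consists of the $n+m-1$ conditions $\xi(q)=0$ and $\ord_qdF(\xi)\ge m$ on $\xi\in H^0(u^*TM)$. Let $\xi$ satisfy them. Its component along $\CP^{n-2}$ is constant, hence zero. Since $C$ is tangent to $D$, near $q$ we can write $\xi=\xi_1u'+\xi_2\partial_x$ with $\xi_1(q)=0$. Then $dF(\xi)=\xi_1(F\circ u)'+\xi_2$, and so $\ord_q\xi_2\ge m$. The normal bundle of $C$ in $S$ has degree $m-1$, so $\xi$ is tangent to $C$. The solutions therefore form the two-dimensional space of infinitesimal reparametrizations fixing $q$, and the conditions are independent.

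By Gromov compactness and the implicit function theorem, every $J$ close to $J_0$ and equal to it on a fixed neighborhood of $p$ admits exactly one solution of \eqref{eq:tang}. Thus $N_A=\pm1$.

\emph{Step 2: the area estimate.} Use Lemma \ref{lem:model} to identify the image of $\op{int}E$ with $(\C^n,dd^c\psi)$. Fix $\lambda\in(0,1)$, $T>C_0+1$ and $R>T/(1-\lambda)$. Choose an $\omega$-tame $J$ which is the complex structure of $\C^n$ on $\{\rho\le R\}$ and equals $J_0$ on the support of $\omega'-\omega$. Then $J$ is also $\omega'$-tame. Now take $p=\{\zeta=0\}$ and $F=\zeta_1$. Approximating $J$ by generic structures and using Step 1, we find $J$-holomorphic spheres $u_i$ which satisfy \eqref{eq:ghost} and have total $\omega$-area at most $\omega(A)$.

Define a plurisubharmonic function $g$ on $\C^n$ by
\[
g=\lambda\rho\ \text{ on }\{\rho<1\},\qquad g=\max(\lambda\rho,\psi-T)\ \text{ on }\{\rho>0\}.
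\]
By \eqref{eq:rho} the two formulas agree on the overlap, and $g=\psi-T$ where $\rho\ge T/(1-\lambda)$. On $W_i=u_i^{-1}\{\rho<R\}$, the subharmonic functions $g\circ u_i$ and $\psi\circ u_i-T$ agree outside a compact subset. So their Laplacians have the same total mass. Let $m_i=\ord_{q_i}(\zeta_1\circ u_i)$. Since $g=\lambda\rho$ near $p$, the positive measure $dd^c(g\circ u_i)$ has an atom at $q_i$ of mass at least $\lambda\min(m_ib_1,b_2)$. Therefore
\[
\omega(A)\ge\sum_i\int_{W_i}u_i^*dd^c\psi\ge\lambda\sum_i\min(m_ib_1,b_2)\ge\lambda\min(mb_1,b_2).
\]
Letting $\lambda\to1$ and $\epsilon\to0$ finishes the proof.
\end{proof}

\section{A family of concave toric domains which are convex bodies}\label{sec:example}

We turn to the second statement of Theorem \ref{thm:two}. Write $z=(z_1,z')\in\C\times\C^{n-1}$, and for $s>0$ let
\[
V_s=\Big\{z\in\C^n\;\Big|\;|z_1|+\frac{|z'|}{\sqrt s}\le\frac1{\sqrt\pi}\Big\}.
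\]
This is the unit ball of a norm, so it is a convex body. Its moment image is
\[
\Omega_s=\Big\{x\in[0,\infty)^n\;\Big|\;\sqrt{x_1}+\sqrt{(x_2+\dots+x_n)/s}\le1\Big\}.
\]
The defining function is concave, so $V_s$ is a concave toric domain.

\begin{theorem}\label{thm:Vs}
If $s\ge15$, then $\cmin2(V_s)=\dfrac{2s}{s+2}$ and $\cmax2(V_s)=\dfrac{2s}{s+1}$.
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality, $E(b_1,b_2,\dots,b_2)\subset V_s$ whenever $b_1+b_2/s\le1$. In particular,
\[
E_j:=E\Big(\frac s{s+j},\frac{js}{s+j},\dots,\frac{js}{s+j}\Big)\subset V_s\qquad\text{for }j=1,2,5.
\]
The inclusion of $E_2$ gives $\cmin2(V_s)\ge2s/(s+2)$.

By \cite[Theorem 1.14]{GuH}, $\cch2(V_s)=\max_v\min_x\langle v,x\rangle$. Here $v$ runs over the permutations of $(2,1,\dots,1)$, and $x$ over the closure of $\partial\Omega_s\cap(0,\infty)^n$. If $v_1=2$, the point $x=(s+2)^{-2}(s^2,4s,0,\dots,0)$ gives $\langle v,x\rangle=2s/(s+2)$. If $v_1=1$, the point $x=e_1$ gives the smaller value $1$. Hence $\cmin2(V_s)\le\cch2(V_s)\le2s/(s+2)$.

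Now suppose that $V_s\hookrightarrow E(b)$ with $b_1\le\dots\le b_n$. Non-squeezing for the ball $E_1$ gives $b_1\ge s/(s+1)$. Since $E(b)\subset B^4(b_2)\times\C^{n-2}$, Proposition \ref{prop:obs}(ii) applied to $E_5$ gives $2b_2\ge5s/(s+5)$. For $s\ge15$ we obtain
\[
N_2(b)=\min(2b_1,b_2)\ge\min\Big(\frac{2s}{s+1},\frac{5s}{2(s+5)}\Big)=\frac{2s}{s+1}.
\]
Conversely, $V_s$ lies in $\{\pi|z_1+z_2/\sqrt s|^2\le1\}$, which is a unitary image of $B^2(\frac s{s+1})\times\C^{n-1}$. Being bounded, $V_s$ embeds in $E(\frac s{s+1}+\epsilon,R,\dots,R)$ for every $\epsilon>0$ and all sufficiently large $R$. So $\cmax2(V_s)=2s/(s+1)$.
\end{proof}

\begin{rmk}
Monotonicity and conformality make $\cmin2$ and $\cmax2$ continuous on convex bodies in the Hausdorff topology. So the strict inequality also holds on smooth, strongly convex approximations of $V_s$.
\end{rmk}

\begin{rmk}
For $n=2$, Proposition \ref{prop:obs} is not needed. The volume of $V_s$ is $s/6$, which already forces $b_2\ge\sqrt{s/3}>2$.
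\end{rmk}

\section{3-normalized capacities for convex toric domains}\label{sec:three}

For a given $k$, only finitely many shapes of ellipsoids matter. Indeed, if $N_k(b)=c$, then
\begin{equation}\label{eq:shapes}
E(c/m_1,\dots,c/m_n)\subset E(b)\quad\text{for some }m\in\Z_{>0}^n\text{ with }\sum_im_i=k+n-1.
\end{equation}
To see this, note that the number of multiples less than $c$ is $\sum_i(\lceil c/b_i\rceil-1)\le k-1$. So we can choose $m_i\ge\lceil c/b_i\rceil$ with the required sum. For $k=3$ there are two shapes. One is handled by Theorem \ref{thm:emb}, and the other by the following lemma.

\begin{lem}\label{lem:13}
Let $X=X_\Omega$ be a convex toric domain with $\cmax3(X)\ge3$, $a_1+a_2\ge3$ and $w_2\ge2$. Then $E(1,3,\dots,3)\preceq X$.
\end{lem}

\begin{proof}
We verify \eqref{eq:crit} for $b=(1,3,\dots,3)$, with $f_1=\sum_i(z_i+z_i^2)$ and $f_i=z_i$ for $i\ge2$. These are local coordinates, so $\min_i\ord_qf_i=\mult_q$ and
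\[
\nu_q=\min(\ord_qf_1,\,3\mult_q).
\]
By \eqref{eq:max} we have $w_1\ge1$, and $w_3\ge3$ if $n\ge3$. If $|I(\Gamma)|=1$, then $\nu_q=\mult_q$. So \eqref{eq:mult} gives \eqref{eq:crit} unless $|I(\Gamma)|=2$.

Assume that $|I|=2$, and call the coordinates of $\C^I$ $\xi$ and $\eta$. On this plane $f_1=\xi+\eta+\xi^2+\eta^2$, which is symmetric in $\xi,\eta$. Let $\Omega'=\Omega\cap\R^I$ and $h=h_{\Omega'}$, so that $\deg_\Omega\Gamma=\deg_{\Omega'}\Gamma$. The hypotheses give
\begin{equation}\label{eq:hyp}
h(1,0),h(0,1)\ge1,\quad h(1,0)+h(0,1)\ge3,\quad h(1,1)\ge2,\quad h(2,1),h(1,2)\ge3.
\end{equation}
Let $\Delta$ be the triangle with vertices $0,(1,0),(0,1)$, let $T$ be the triangle with vertices $0,(1,0),(0,2)$, and let $Q=[0,1]^2$. We claim that, possibly after exchanging the two coordinates,
\begin{equation}\label{eq:mink}
\gamma\Delta+\tau T+\kappa Q\subset\Omega'\quad\text{for some }\gamma,\tau,\kappa\ge0\text{ with }\tfrac23\gamma+\tau+\kappa=1.
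\end{equation}

Suppose first that one of the intercepts, say $a=h(1,0)$, is at most $3/2$. Take $\gamma=3a-3$, $\tau=3-2a$ and $\kappa=0$. The Minkowski sum is the convex hull of $0$, $(a,0)$, $(0,3-a)$ and $(\gamma,2\tau)$. The first three points lie in $\Omega'$. Since $h(2,1)\ge3$, so does a point $(s,3-2s)$ with $s\le a$. The affine isomorphism $(x,y)\mapsto(x+y+a-3,\,2x+y-2a)$ sends
\[
(a,0),\ (0,3-a),\ (s,3-2s),\ (\gamma,2\tau)\quad\text{to}\quad(-\tau,0),\ (0,-\gamma),\ (a-s,\tau),\ (0,0).
\]
The last of these lies in the convex hull of the other three. So $(\gamma,2\tau)\in\Omega'$.

Suppose next that both intercepts exceed $3/2$. Since $h(1,1)\ge2$, we may assume that $(s,2-s)\in\Omega'$ with $0\le s\le1$. Take $\gamma=0$, $\tau=1-s$ and $\kappa=s$. The Minkowski sum is the convex hull of $0$, $(1,0)$, $(1,s)$, $(s,2-s)$ and $(0,2-s)$. Only $(1,s)$ needs checking. The segment from $(3/2,0)$ to $(s,2-s)$ meets the line $x=1$ at height
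\[
\frac{2-s}{3-2s}=s+\frac{2(1-s)^2}{3-2s}\ge s.
\]
This proves \eqref{eq:mink}.

Now consider the irreducible polynomials
\[
g_\Delta=\xi+\eta,\qquad g_T=\xi+\eta+2\eta^2,\qquad g_Q=\xi+\eta-2\xi\eta,
\]
whose exponents lie in $\Delta$, $T$ and $Q$. Their zero sets are smooth at the origin. If $\Gamma$ is one of these zero sets, then $\deg_{\Omega'}\Gamma$ equals $h(1,1)$, $h(2,1)$ or $h(1,0)+h(0,1)$, while $\nu(\Gamma)$ is at most $2$, $3$ or $3$, respectively. So \eqref{eq:crit} follows from \eqref{eq:hyp}.

For any other $\Gamma$ we use the identities
\[
g_\Delta=f_1-\xi^2-\eta^2,\qquad g_T=f_1+(\eta-\xi)g_\Delta,\qquad g_Q=f_1-g_\Delta^2.
\]
Since $\ord_qf_1\ge\nu_q$ and $\mult_q\ge\nu_q/3$, they give $\ord_qg_\Delta\ge\frac23\nu_q$, and then $\ord_qg_T\ge\nu_q$ and $\ord_qg_Q\ge\nu_q$. By \eqref{eq:mink} and \eqref{eq:bezout},
\[
\deg_{\Omega'}\Gamma\ge\gamma\deg_\Delta\Gamma+\tau\deg_T\Gamma+\kappa\deg_Q\Gamma\ge\big(\tfrac23\gamma+\tau+\kappa\big)\nu(\Gamma)=\nu(\Gamma).\qedhere
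\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
After rescaling, Lemma \ref{lem:13} gives
\[
\cmin3(X)\ge\min\big(\cmax3(X),\,a_1+a_2,\,\tfrac32w_2\big).
\]
Together with Theorem \ref{thm:emb}, this shows that $\cmin3(X)\ge\min(\cmax3(X),\Lambda)$.

It remains to prove that $\cmin3(X)\le\Lambda$. Let $E(b)\hookrightarrow X$ and $c=N_3(b)$. By \eqref{eq:shapes}, either $E(c/2,c/2,c,\dots,c)$ or $E(c/3,c,\dots,c)$ embeds in $X$. In the first case, non-squeezing gives $c\le2a_1$. In the second case, $X\subset P(a_1,a_2)\times\C^{n-2}$ and Proposition \ref{prop:obs}(i) with $d=1$ give $c\le a_1+a_2$. In that case we also have $2c/3=N_2(c/3,c,\dots,c)\le\cmax2(X)\le w_2$. So $c\le\Lambda$ in both cases.
\end{proof}

\begin{rmk}
The constant $2$ in Theorem \ref{thm:emb} is optimal. For $n\ge3$ and $2<t\le3$, the domain $X=P(1,\dots,1)\cap B^{2n}(t)$ has $a_1=1$, $\cmax3(X)=t$ and $\cmin3(X)=2$.
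\end{rmk}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

We begin with (a). Let $P=P(a_1,\dots,a_n)$, scaled so that $a_1=1$. Then $\cmax k(P)=k$ by \eqref{eq:max}. Put $r=\lceil k/2\rceil$. The condition $k\le2\lfloor a_2\rfloor$ is equivalent to $a_2\ge r$.

Suppose that $a_2\ge r$. Since $N_k(1,2r,\dots,2r)=k$, it is enough to prove that
\[
E(1,2r,\dots,2r)\preceq P(1,r,\dots,r).
\]
We use Proposition \ref{prop:crit} with $f_1=z_1-\sum_{i\ge2}z_i^r$ and $f_i=z_i$ for $i\ge2$. Write $(r_1,\dots,r_n)=(1,r,\dots,r)$. For the box $\Omega$ with these sides, $\deg_\Omega\Gamma=\sum_ir_i\sum_q\delta_i(q)$. Each $z_i$ with $i\in I$ has as many poles as zeros. So \eqref{eq:crit} will follow once we show that every $q\in\Sigma_0$ satisfies
\begin{equation}\label{eq:local}
\min\Big(\ord_qf_1,\ 2r\min_{i\ge2}\ord_qz_i\Big)\le\sum_{i\in I}r_i\ord_qz_i.
\end{equation}
This is clear if $I$ contains two indices other than $1$, and also if $I=\{1\}$. Otherwise $I$ contains exactly one index $i\ge2$, and $f_1=z_1-z_i^r$ on $\Gamma$. If $\ord_qz_1\ne r\ord_qz_i$, then $\ord_qf_1\le r\ord_qz_i$. If the two orders are equal, then the right side of \eqref{eq:local} is $2r\ord_qz_i$. Either way \eqref{eq:local} holds.

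Conversely, suppose that $\cmin k(P)=k$. We may assume that $k\ge3$, since otherwise $r=1$. By \eqref{eq:shapes}, there are embeddings $E(c/m_1,\dots,c/m_n)\hookrightarrow P$ with $\sum m_i=k+n-1$ and with $c>k-1$ arbitrarily close to $k$. Non-squeezing gives $\max_im_i\ge c$, so $m$ is a permutation of $(k,1,\dots,1)$. Apply Proposition \ref{prop:obs}(i) with $d=r-1$ and let $c\to k$. Since $2r-1\le k$, we get $2r-1\le r-1+a_2$. Thus $a_2\ge r$, and (a) is proved.

For (b), let $X=X_\Omega$ be a convex toric domain such that $\cmin k(X)/\cmax k(X)\to1$ along a subsequence. We will show that $X$ is an ellipsoid. Scale so that $(1,\dots,1)\in\partial\Omega$. Then $\cmax k(X)\ge k$ by \eqref{eq:max}. A supporting hyperplane at this point gives $\beta\in[0,\infty)^n$ with $h_\Omega(\beta)=\sum_i\beta_i=1$.

Along the subsequence there are ellipsoids $E(b^{(k)})\hookrightarrow X$ with $\liminf N_k(b^{(k)})/k\ge1$. By \eqref{eq:shapes},
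\[
N_k(b^{(k)})\sum_i\frac1{b_i^{(k)}}\le k+n-1.
\]
So the $b_i^{(k)}$ are bounded away from $0$. The volume of $X$ then bounds them from above. Passing to a limit, we find $E(b)\preceq X$ such that the numbers $\alpha_i=1/b_i$ are positive and $\sum_i\alpha_i\le1$.

For $t>0$ let $v_i=\lfloor t\beta_i\rfloor$ and $j=\sum_iv_i$. If $j\ge1$, then $N_j(b)\le\cmax j(X)\le h_\Omega(v)\le t$. Therefore
\[
G(t):=\sum_i\lfloor t\alpha_i\rfloor-\sum_i\lfloor t\beta_i\rfloor\ge0\qquad\text{for all }t>0.
\]
Letting $t\to\infty$ gives $\sum_i\alpha_i=1=\sum_i\beta_i$.

Let $l$ be the number of nonzero $\beta_i$. Fix $t>0$ such that no $t\alpha_i$ and no nonzero $t\beta_i$ is an integer. By Dirichlet's approximation theorem, there is $T>t$ for which all $T\alpha_i$ and $T\beta_i$ are as close as we like to integers $A_i$ and $B_i$. Then $\sum_iA_i=\sum_iB_i$ and $\lfloor(T-t)\alpha_i\rfloor=A_i-\lfloor t\alpha_i\rfloor-1$. The same formula, with $B_i$, holds for each nonzero $\beta_i$. Hence
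\[
G(t)+G(T-t)=l-n\le0.
\]
It follows that $l=n$ and that $G$ vanishes outside a discrete set. So the multisets of positive multiples of the $1/\alpha_i$ and of the $1/\beta_i$ agree. Removing the multiples of the smallest element and repeating, we see that $\alpha$ is a permutation of $\beta$. Finally,
\[
E(b)\preceq X\subset E(1/\beta_1,\dots,1/\beta_n),
\]
and the two ellipsoids have the same volume. Since $X$ is closed, it equals the second one. \qed

\begin{rmk}
For $k\ge4$ we do not have a formula for $\cmin k$ on general convex toric domains.
\end{rmk}

\end{document}
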